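\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\def\remark{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}

\newcommand{\ra}{\rightarrow}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BA}{\mathbb A}
\newcommand{\CS}{\mathcal S}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gf}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
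\DeclareMathOperator{\hh}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{center}
{\Large The conjectures of Gersten and Grothendieck--Serre\\[2pt]
along contractible sets of real points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $A$ be a smooth affine domain over $\BR$ with quotient field $L$
and let $C$ be a set of real points of $\Spec A$. Write $A_C$ for the
ring obtained from $A$ by inverting the elements which have no zero on
$C$. If $C$ is a single point, then the Gersten complex of $A_C$ is
exact, by Quillen (\cite{Q1}, \S7, Theorem 5.11). Further, a torsor
over $A_C$ under a real linear algebraic group is trivial as soon as it
is trivial over $L$, by Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.
Our problem is whether these statements survive when $C$ is large, for
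instance a ball or the whole of $\BR^n$. Such a set is Zariski dense, so
moving a support into good position with respect to a subvariety, as in
\cite{Sch}, is not enough.

For $A=\BR[X_1,\ldots,X_n]$ and $C=\BR^n$, the case of vector bundles
was taken up in \cite{BIOS}, and Ojanguren and Parimala \cite{OP}
settled it for $n=3$. For anisotropic groups, the statement on torsors
is false over the polynomial ring itself, by an example of Parimala
\cite{P}. We prove the following theorem (\ref{main}), which covers all
dimensions, all linear algebraic groups and all $K$-groups.
\medskip

\noindent{\bf Theorem :}
{\it Let $k$, $A$ and $C\neq\varnothing$ be of one of the following two
types.

{\rm (I)} $k$ is a cofinal subfield of a real closed field $R$,
$A=k[X_1,\ldots,X_n]$, and $C\subset R^n$ is closed, semi-algebraic and
star-shaped about the origin (for example, $k=\BQ$ or $\BR$ and
$C=\BR^n$).

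{\rm (II)} $k=\BR$, $A$ is any smooth affine domain over $\BR$, and $C$
is a compact contractible set of real points.

\noindent Let $L$ be the quotient field of $A$. Then the following hold.

{\rm (a)} For every linear algebraic group $G$ over $k$, the map
$H^1(A_C,G)\ra H^1(L,G)$ has trivial kernel.

{\rm (b)} For every $q\geq 0$, the Gersten sequence
$$0\ra K_q(A_C)\ra K_q(L)\ra \bigoplus_{\hh\p=1}K_{q-1}(k(\p))\ra
\bigoplus_{\hh\p=2}K_{q-2}(k(\p))\ra\cdots$$
of the ring $A_C$ is exact.}
\medskip

It follows that the Witt group of $A_C$ injects into that of $L$. It
also follows that a unit of $A_C$ which is a sum of $2^j$ squares in $L$
is a sum of $2^j$ squares in $A_C$ (\ref{forms}). On the latter
question, Mah\'e \cite{M} bounded the number of squares in terms of the
dimension, and Kowalczyk \cite{Ko} proved that the two lengths agree on
$\BR^2$. In type (I), the group $G$ cannot be replaced by a reductive
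group scheme over $A_C$: we give a counterexample with a torus over
$\BR^4$ (\ref{torus}).

We follow the axiomatic method of \cite{CTO}. For type (I), we glue
trivializations along a contraction of $C$. The gluing rests on a
variant of Quillen's substitution argument \cite{Q2}, and on the use of
{\L}ojasiewicz's inequality to remove real zeros without disturbing a
congruence, as in \cite{OP} and (\cite{Ke}, Lemmas 3.4 and 3.5). Type
(II) is reduced to type (I) by a presentation lemma along a ball, whose
proof adapts a technique of Akbulut and King \cite{AK}.


\section{Preliminaries}

Throughout, $k$ is a field of characteristic zero and $\CS_k$ is the
category of smooth affine domains over $k$, with all $k$-algebra
homomorphisms. The letters $X,X',Y,U,V$ stand for $n$-tuples of
variables and $T$ for one variable. The residue field at a prime $\p$ is
$k(\p)$. Torsors are taken in the \'etale topology.

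We need the semilocal Grothendieck--Serre theorem for constant groups.
It is contained in the theorem of Fedorov and Panin (\cite{FP}, Theorem
1).

\begin{theorem}\label{FP}
Let $G$ be a connected reductive group over $k$ and let $B$ be a regular
semilocal domain containing $k$. A $G$-torsor over $B$ which is trivial
over the quotient field of $B$ is trivial.
\end{theorem}

The next statement is the characteristic zero case of the theorem of
Raghunathan and Ramanathan \cite{RR}.

\begin{theorem}\label{RR}
Let $G$ be a connected reductive group over a field $E$ of
characteristic zero. Every $G$-torsor over $E[T]$ is extended from $E$.
\end{theorem}

By a {\it patching datum} $(B\ra B',g)$ we mean an \'etale homomorphism
$B\ra B'$ in $\CS_k$ and a nonzero $g\in B$ such that $B/gB\ra B'/gB'$
is bijective. For example, if $\gf$ and $g$ are nonzero and comaximal in
$B$, then $(B\ra B_\gf,g)$ is a patching datum. Gluing with the trivial
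torsor over $B_g$ gives the following (\cite{CTO}, \S2).

\begin{proposition}\label{glue}
Let $G$ be a linear algebraic group over $k$ and let $(B\ra B',g)$ be a
patching datum. A $G$-torsor over $B'$ which is trivial over $B'_g$
comes from a $G$-torsor over $B$ which is trivial over $B_g$.
\end{proposition}

For a regular ring $B$ of finite dimension, let $\CG_q(B)$ be the
Gersten complex. Its term of degree $p\geq0$ is
$\bigoplus_{\hh\p=p}K_{q-p}(k(\p))$. Let $\CK_q$ be the Zariski sheaf
associated with $K_q$. Parts (1) and (2) below are Quillen's
(\cite{Q1}, \S7.5). For (3), see \cite{Sh} or (\cite{Ro}, Proposition
8.6).

\begin{theorem}\label{quillen}
$(1)$ The complexes $\CG_q(B)$ are functorial for flat homomorphisms and
form the $E_1$-term of a spectral sequence converging to $K_*(B)$.

$(2)$ If $B\in\CS_k$, then $H^p(\CG_q(B))=H^p(\Spec B,\CK_q)$.

$(3)$ If $B\in\CS_k$, then $H^p(\Spec B,\CK_q)\ra H^p(\Spec B[T],\CK_q)$
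is bijective.
\end{theorem}

A subfield $k$ of a real closed field $R$ is {\it cofinal} if every
element of $R$ is smaller than some element of $k$. We put
$I=[0,1]\subset R$. A set $C\subset R^n$ is {\it star-shaped} about the
origin if $tC\subset C$ for all $t\in I$. For $\delta\in k[Y]$, we write
$C(\delta)=\{y\in C\mid \delta(y)\neq0\}$.

We use {\L}ojasiewicz's inequality (\cite{BCR}, Proposition 2.6.2) in
the following form. It is obtained by means of the embedding
$y\mapsto(y,1/\delta(y))$.

\begin{lemma}\label{loj}
Let $k$ be cofinal in $R$ and let $0\neq\delta\in k[Y]$. Let $W$ be a
relatively closed semi-algebraic subset of $\{\delta\neq0\}\subset R^n$
and let $J$ be a product of closed bounded intervals. If $\gf$ is a
continuous semi-algebraic function on $W\times J$, then
$|\gf(y,t)|<\mu(y)$ on $W\times J$ for some
$$\mu=c\,(1+Y_1^2+\cdots+Y_n^2+\delta^{-2})^m\in k[Y]_\delta,
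\qquad c\in k,\ c\geq1,\ m\geq 1 .$$
\end{lemma}

Finally, the {\it hull} of a compact set $M\subset\BC^m$ is the set of
points $z$ such that $|P(z)|\leq\sup_M|P|$ for all polynomials $P$. The
set $M$ is {\it polynomially convex} if it equals its hull. Compact
convex sets and compact subsets of $\BR^m$ are polynomially convex
(\cite{St}, Chapter 1).


\section{Main Theorem}

Let $F$ be a functor from $\CS_k$ to pointed sets and let $\ga\in F(B)$.
We say that a nonzero $h\in B$ {\it kills} $\ga$ if the image of $\ga$
in $F(B_h)$ is trivial, that is, equal to the base point. If such an $h$
exists, $\ga$ is {\it generically trivial}. If $\ga\in F(k[X]_f)$ and
$x\in B^n$ is such that $f(x)$ is a unit, we write $\ga(x)\in F(B)$ for
the image of $\ga$ under $X\mapsto x$.

We call $F$ {\it admissible} if it has the four properties below. In
(A1)--(A3), $n$ and $0\neq f\in k[X]$ are arbitrary and $\ga$ is any
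generically trivial element of $F(k[X]_f)$.

\begin{itemize}
\item[(A0)] For every patching datum $(B\ra B',g)$, each element of
$F(B')$ killed by $g$ comes from an element of $F(B)$ killed by $g$.

\item[(A1)] Given finitely many primes of $k[X]$ not containing $f$,
some polynomial outside all of them kills $\ga$.

\item[(A2)] The element $\ga(U+TV)\in F(k[U,V,T]_{f(U+TV)})$ is killed
by an element of $k[U,V]$.

\item[(A3)] If $h\in k[X]$ kills $\ga$, then there is an integer
$N\geq2$ with the following property. Let $B\in\CS_k$ and $x,x'\in B^n$.
If $f(x)$ and $f(x')$ are units, $x'\equiv x$ (mod $h(x)^NB$) and
$h(x')B=h(x)B$, then $\ga(x)=\ga(x')$.
\end{itemize}

In (A3), the integer $N$ may be increased at will, and the case $h(x)=0$
is obvious. The first two lemmas provide the admissible functors that we
need.

\begin{lemma}\label{invariant}
Suppose that $F$ satisfies {\rm (A0)} and that $F(B)\ra F(B[T])$ is
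bijective for all $B\in\CS_k$. Then $F$ is admissible.
\end{lemma}

\begin{proof}
Let $\gf,\eta\in B[T]$ be nonzero and comaximal, and let
$\gamma\in F(B[T]_\gf)$ be killed by $\eta$. We claim that
$$\gamma \mbox{ comes from some }\gamma_0\in F(B)\mbox{ which is killed
by every nonzero }\eta(c),\ c\in k. \eqno(*)$$
Indeed, by (A0), $\gamma$ lifts to an element of $F(B[T])$ killed by
$\eta$. This element comes from some $\gamma_0\in F(B)$, and we put
$T=c$.

Let $h$ kill $\ga$. For (A1) and (A2), we may remove from $h$ the
irreducible factors of $f$, so that $f$ and $h$ are coprime.

(A1) Let $\p_1,\ldots,\p_r$ be the given primes and let
$\xi_i\in k(\p_i)^n$ be the class of $X$. The variety $f=h=0$ has
dimension $\leq n-2$ and does not contain $\xi_i$. Hence, over an
algebraic closure of $k(\p_i)$, the vectors $v$ such that the line
$\xi_i+Tv$ meets this variety lie on a hypersurface. Choose $v\in k^n$
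outside these $r$ hypersurfaces and outside the zero set of the leading
form of $h$. Put $\gf=f(X+Tv)$ and $\eta=h(X+Tv)$.

The leading coefficient of $\eta$ in $T$ lies in $k^*$. So
$k[X,T]/(\gf,\eta)$ is a finite $k[X]$-module, and its fibres at the
$\p_i$ are zero. It is therefore annihilated by some
$s\notin\bigcup\p_i$. Apply $(*)$ to $B=k[X]_{sf}$ and
$\gamma=\ga(X+Tv)$. Putting $T=0$, we see that $\gamma_0$ is the image
of $\ga$. Hence $s\,h(X+cv)$ kills $\ga$, and it lies outside
$\bigcup\p_i$ for all but finitely many $c\in k$.

(A2) The polynomials $\gf=f(U+TV)$ and $\eta=h(U+TV)$ are coprime in
$k[U,V,T]$, hence in $k(U,V)[T]$. So they are comaximal in $B[T]$, where
$B=k[U,V]_e$ for some $e\neq0$. By $(*)$ with $c=0$, the element
$e\,h(U)$ kills $\ga(U+TV)$.

(A3) We take $N=2$. Let $a=h(x)\neq0$ and $x'=x+a^2w$, and put
$x_T=x+Ta^2w$. Then $h(x_T)=au$ with $u\in1+aTB[T]$, and $u(1)$ is a
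unit by hypothesis. Let $\gf=uf(x_T)$. Since $\gf\equiv f(x)$ (mod $a$),
the elements $\gf$ and $a$ are comaximal in $B[T]$. Moreover $a$ kills
$\gamma=\ga(x_T)\in F(B[T]_\gf)$. By $(*)$, $\gamma$ comes from some
$\gamma_0\in F(B)$. As $\gf(0)$ and $\gf(1)$ are units, we may put $T=0$
and $T=1$. We get $\ga(x)=\gamma_0=\ga(x')$.
\end{proof}

The functor of torsors is not homotopy invariant in general, so it needs
a separate argument.

\begin{lemma}\label{torsors}
For every linear algebraic group $G$ over $k$, the functor
$B\mapsto H^1(B,G)$ is admissible.
\end{lemma}

\begin{proof}
Property (A0) is (\ref{glue}). Let $P$ be a generically trivial torsor
over $A_0=k[X]_f$.

For (A1) and (A2), we may assume that $G$ is connected and reductive.
Indeed, $P/G^\circ$ is finite \'etale over the normal ring $A_0$, so a
generic section of $P$ gives a section of $P/G^\circ$. Thus $P$ is
induced by a generically trivial $G^\circ$-torsor. Moreover, a
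$G^\circ$-torsor over an affine scheme is trivial if its quotient by the
unipotent radical is trivial.

Now (A1) follows from (\ref{FP}). For (A2), put $E=k(U,V)$ and let $h$
kill $P$ and be coprime to $f$. As in (\ref{invariant}), $\gf=f(U+TV)$
and $\eta=h(U+TV)$ are comaximal in $E[T]$. So the torsor $P(U+TV)$ over
$E[T]_\gf$ extends to a torsor over $E[T]$ which is trivial over
$E[T]_\eta$. This extension is constant by (\ref{RR}), and it is trivial
at $T=0$. Hence it is trivial. Clearing denominators, we get (A2).

For (A3), let $h$ be any polynomial which kills $P$. Embed $G$ in
$\GL_r$ as a closed subgroup. Then $P$ is a closed subscheme of the
frame bundle of a projective $A_0$-module, which we write as the image
of an idempotent matrix $e$. A section of $P$ over $(A_0)_h$ gives
rectangular matrices $S,S'$ over $(A_0)_h$ with $SS'=e$ and $S'S=1_r$.
Choose $l\geq0$ such that $h^lS$ and $h^lS'$ have entries in $A_0$, and
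put $N=2l+2$.

Let $x,x'$ be as in (A3), with $a=h(x)\neq0$. Then $h(x')=au$, where $u$
is a unit and $u\equiv1$ (mod $a^{N-1}$). Also $b(x')\equiv b(x)$ (mod
$a^N$) for every $b\in A_0$. Hence $S(x')-S(x)$ and $S'(x')-S'(x)$ have
entries in $a^{N-1-l}B$. It follows that the matrices
$$S(x')S'(x)=e(x)+\big(S(x')-S(x)\big)S'(x),\qquad
S(x)S'(x')=e(x)+S(x)\big(S'(x')-S'(x)\big)$$
have entries in $B$. They define mutually inverse isomorphisms between
the images of $e(x)$ and $e(x')$. Over $B_a$, the induced isomorphism of
frame bundles takes $S(x)$ to $S(x')$, hence $P(x)$ to $P(x')$. These
two closed subschemes are flat over $B$, so they are the schematic
closures of their restrictions to $B_a$. Therefore $P(x)\simeq P(x')$
over $B$.
\end{proof}

In (\ref{diagonal})--(\ref{affine}) we keep the following notation. The
field $k$ is cofinal in a real closed field $R$ and $F$ is admissible.
The set $C\subset R^n$ is nonempty, closed, semi-algebraic and
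star-shaped about the origin. The polynomial $f\in k[X]$ has no zero on
$C$ and $\ga\in F(k[X]_f)$ is generically trivial. We put
$$\gb=\ga(TY)\in F(k[Y,T]_{f(TY)}).$$
Then $\gb$ is generically trivial and $f(TY)$ has no zero on
$C\times I$. A subset $Z\subset C$ is called {\it good} if $\gb$ is
killed by a polynomial with no zero on $Z\times I$. Our aim is to show
that $C$ is good. We first compare the values of $\ga$ at nearby points.

\begin{lemma}\label{diagonal}
Let $h_1,h_2\in k[X]$ kill $\ga$. Then there is a nonzero multiple
$\Delta\in k[X,X']$ of $f(X)f(X')$ such that

$(1)$ $\ga(X)=\ga(X')$ in $F(k[X,X']_\Delta)$, and

$(2)$ $\Delta(x,x)\neq0$ for all $x\in C$ with
$(h_1(x),h_2(x))\neq(0,0)$.
\end{lemma}

\begin{proof}
Let $N$ be an even integer for which (A3) holds for both $h_1$ and
$h_2$. Put $a=h_1(X)$, $b=h_2(X')$, $d=a^N+b^N$ and
$$M=X+\frac{a^N}{d}(X'-X)=X'+\frac{b^N}{d}(X-X').$$
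In $k[X,X']_d$ we have $h_1(M)=au_1$ and $h_2(M)=bu_2$, where $u_1,u_2$
are congruent to $1$ modulo the entries of $X-X'$. Choose $m$ such that
$d^mf(M)u_1u_2$ is a polynomial, and let
$$\Delta=d^{m+1}f(M)\,u_1u_2\,f(X)f(X').$$
Over $k[X,X']_\Delta$, two applications of (A3) give
$\ga(X)=\ga(M)=\ga(X')$. For $x$ as in (2), we have $d(x,x)>0$ and
$\Delta(x,x)=d(x,x)^{m+1}f(x)^3\neq0$.
\end{proof}

\begin{lemma}\label{local}
Let $Z\subset C$ be nonempty, closed and semi-algebraic. Then there is
$e\in k[Y]$ such that $Z(e)$ is nonempty and good.
\end{lemma}

\begin{proof}
Let $\fa\subset k[Y]$ be the ideal of polynomials vanishing on $Z$ and
let $\p$ be a minimal prime over $\fa$. Let $\xi\in k(\p)^n$ be the
class of $Y$. Since $\fa$ is radical, there is $e\notin\p$ with
$e\p\subset\fa$. Then $Z(e)$ is nonempty and $\p$ vanishes on it. Both
properties are kept when we {\it enlarge} $e$, that is, multiply it by a
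polynomial outside $\p$.

Let $\ell:k[X]\ra k(\p)[T]$ be given by $X\mapsto T\xi$. Since
$f(0)\neq0$, (A1) gives $h_1$ which kills $\ga$ and satisfies
$h_1(0)\neq0$. Then $\ell(h_1)\neq0$, so only finitely many maximal
ideals $\mm$ of $k(\p)[T]$ contain $\ell(h_1)$ but not $\ell(f)$. By
(A1), there is $h_2$ which kills $\ga$ and lies in none of the primes
$\ell^{-1}(\mm)$. A power of $\ell(f)$ then belongs to
$(\ell(h_1),\ell(h_2))$. Enlarging $e$, we get, for some $m$,
$$e\,f(TY)^m\in(h_1(TY),h_2(TY))+\p\,k[Y,T].$$
Hence $h_1(ty)$ and $h_2(ty)$ have no common zero on $Z(e)\times I$. Let
$\Delta$ be given by (\ref{diagonal}). Then $\Delta(ty,ty)\neq0$ on
$Z(e)\times I$.

Write $\Delta(ty,ty+sw)=\Delta(ty,ty)+s\,\Delta_1(y,t,s,w)$, where
$\Delta_1$ is a polynomial. Apply (\ref{loj}) to the function
$\Delta_1/\Delta(ty,ty)$ on $Z(e)\times I\times I\times[-2,2]^n$, and
put $\eps=1/\mu$. Since $0<\eps\leq1$ on $Z(e)$, we get
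$$\Delta(ty,\,ty+\eps(y)w)\neq0\qquad\mbox{for }y\in Z(e),\ t\in I,\
w\in[-2,2]^n.\eqno(**)$$
The function $\eps$ is a quotient of two polynomials without zeros on
$Z(e)$. These do not lie in $\p$, so $\eps(\xi)$ is a well defined
nonzero element of $k(\p)$.

By (A2), some $e_1\in k[U,V]$ kills $\ga(U+TV)$. The polynomial
$e_1(\eps(\xi)U,\ \xi+\eps(\xi)V)\in k(\p)[U,V]$ is nonzero. So it is
nonzero at some $u,v\in(k\cap I)^n$. Enlarging $e$ again, we may assume
that $\eps\in k[Y]_e$ and that $e_1(\eps u,Y+\eps v)$ is a unit of
$k[Y]_e$. Put
$$x'=TY+\eps\,(u+Tv)=\eps u+T(Y+\eps v),\qquad
g=\Delta(TY,x')\in k[Y]_e[T].$$
By $(**)$, $g$ has no zero on $Z(e)\times I$. Over $k[Y]_e[T]_g$, we
have $\gb=\ga(x')$ by (\ref{diagonal}), and $\ga(x')$ is trivial by the
choice of $e_1$. Hence the polynomial $e^jg$ kills $\gb$ for large $j$,
and $Z(e)$ is good.
\end{proof}

The next lemma is the central step.

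\begin{lemma}\label{patch}
Let $\zeta,e\in k[Y]$ and let $Z=C\setminus C(\zeta)$. If $C(\zeta)$ and
$Z(e)$ are good, then so is their union $C(\delta)$, where
$\delta=\zeta^2+e^2$.
\end{lemma}

\begin{proof}
We may assume that both sets are nonempty. Let $g_1$ and $g_2$ kill
$\gb$ and have no zero on $Z(e)\times I$ and on $C(\zeta)\times I$
respectively. Replacing $g_2$ by $\zeta g_2$, we may assume that $g_2$
vanishes on $Z\times I$. Let $N$ be an even integer for which (A3),
applied to $\gb$, holds for both $g_1$ and $g_2$. Put $a=g_1(Y,0)$ and
$b=g_2(Y,T)$, and write $g_1(Y,T)=a+Tg'(Y,T)$.

Let $W$ be the set of $y\in C(\delta)$ such that $g_1(y,s)=0$ for some
$s\in I$. It is semi-algebraic, and it is closed in $C(\delta)$ because
$I$ is closed and bounded. It does not meet $Z$, since
$Z\cap C(\delta)=Z(e)$. So $b$ has no zero on $W\times I$. By
(\ref{loj}), there is $\mu\in k[Y]_\delta$, positive on $C(\delta)$,
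such that
$$|a(y)^{N-1}g'(y,s)|<\mu(y)\,b(y,t)^N\qquad\mbox{for }y\in W,\
s,t\in I.$$
The element $d=a^N+\mu b^N$ is positive on $C(\delta)\times I$, since
$a\neq0$ over $Z(e)$ and $b\neq0$ over $C(\zeta)$. Define
$$c=\frac{T}{d}\,a^N=T-\frac{T\mu}{d}\,b^N\ \in\ k[Y]_\delta[T]_d .$$
On $C(\delta)\times I$, the function $c$ takes its values in $I$. We
have $g_1(Y,c)=au_1$ and $g_2(Y,c)=bu_2$, where
$$u_1=1+\frac{T\,a^{N-1}g'(Y,c)}{d}\qquad\mbox{and}\qquad
u_2\equiv1\ \ (\mbox{mod }b).$$

We claim that $u_1$ and $u_2$ do not vanish at any point
$(y,t)\in C(\delta)\times I$. If $y\in W$, then $|u_1-1|<1$ by the
choice of $\mu$. If $y\notin W$, then $au_1=g_1(y,c)\neq0$. If $y\in Z$,
then $b=0$ and so $u_2=1$. If $y\notin Z$, then $bu_2=g_2(y,c)\neq0$.
The claim follows.

Let $B$ be obtained from $k[Y]_\delta[T]_d$ by inverting $u_1$, $u_2$,
$f(TY)$ and $f(cY)$. Then $B=k[Y,T]_g$ for a polynomial $g$ with no zero
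on $C(\delta)\times I$. Applying (A3) first to $g_2$ and then to $g_1$,
we obtain
$$\gb(Y,T)=\gb(Y,c)=\gb(Y,0)=\ga(0)\qquad\mbox{in }F(B).$$
By (A1), $\ga$ is killed by a polynomial which does not vanish at the
origin, so $\ga(0)$ is trivial. Hence $g$ kills $\gb$.
\end{proof}

\begin{proposition}\label{affine}
In the above notation, $\ga$ is killed by a polynomial with no zero on
$C$.
\end{proposition}

\begin{proof}
The sets $C(\zeta)$, $\zeta\in k[Y]$, satisfy the ascending chain
condition, since $k[Y]$ is Noetherian. The empty set is good. Let
$C(\zeta)$ be maximal among the good sets of this form. If
$Z=C\setminus C(\zeta)$ were nonempty, then (\ref{local}) and
(\ref{patch}) would give a larger one. Hence $C$ is good. If $g$ kills
$\gb$ and has no zero on $C\times I$, then $g(X,1)$ kills $\ga$ and has
no zero on $C$.
\end{proof}

To pass to an arbitrary smooth variety, we need a presentation lemma in
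which the usual point is replaced by a compact set. Steps 2 and 3 of its
proof adapt the way in which Akbulut and King push away unwanted complex
points (\cite{AK}, Theorem 8 and the proof of Theorem A); see \cite{Ba}
for a detailed account of their method. Step 1 makes the method
applicable to a hypersurface whose real points leave the region under
consideration.

\begin{lemma}\label{presentation}
Let $A$ be a smooth affine domain over $\BR$ of dimension $n\geq2$, let
$\CX=\Spec A$ and let $D=\Spec A/hA$, where $h\neq0$. Let $C$ be a
nonempty compact subset of an open set of $\CX(\BR)$ which is
diffeomorphic to $\BR^n$. Then there exist a morphism
$\pi:\CX\ra\BA^n_\BR$, a product $\Pi\subset\BR^n$ of compact intervals
and a set $\Omega\subset\CX(\BR)$ such that

$(1)$ $\pi$ is finite on $D$,

$(2)$ $C\subset\Omega$ and $\pi(\Omega)\subset\Pi$,

$(3)$ $\pi$ is injective on $\Omega$ and \'etale at each point of
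$\Omega$, and

$(4)$ every point of $D(\BC)$ whose image lies in $\Pi$ belongs to
$\Omega$.
\end{lemma}

\begin{proof}
Put $Q=[-1,1]^{n-1}$ and $\Pi=Q\times[1,2]$.
\smallskip

{\it Step 1: coordinates.} Identify the given open set with $\BR^n$. The
real zeros of $h$ are nowhere dense. So, after a translation, we may
assume that $h(0)\neq0$ and that $x_n>0$ on $C$. After a diffeomorphism
of the last coordinate which fixes $0$, we may assume that $1<x_n<2$ on
$C$. Now divide the first $n-1$ coordinates by $\rho(x_n)$, where $\rho$
is a smooth positive function, small at $0$ and large on $[1,2]$. We get
a diffeomorphism $\psi$ of our open set onto $\BR^n$ such that $\psi(C)$
lies in the interior of $\Pi$ and $h$ has no zero on
$\psi^{-1}(Q\times\{0\})$.

Approximate $\psi$ on $\psi^{-1}([-5,5]^n)$, in the $C^1$ sense, by a
map $(\theta,\tau)$ with $\theta\in A^{n-1}$ and $\tau\in A$. Embed
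$\CX$ as a closed subvariety of $\BA^m$ so that the entries of $\theta$
are among the coordinates. Since $\dim D\leq n-1$, a general linear map
$\BA^m\ra\BA^{n-1}$ is finite on $D$. So, after a small perturbation,
$\theta$ is finite on $D$.

If the approximation is close enough, then $(\theta,\tau)$ has a real
analytic inverse $\sigma$ near $Q\times[0,3]$ such that
$C\subset\sigma(Q\times(1,2))$ and $h\circ\sigma$ has no zero on
$Q\times\{0\}$. The map $\sigma$ extends holomorphically to a convex
open neighbourhood $O$ of $Q\times[0,3]$ in $\BC^n$, stable under
conjugation. The extension is a section of $(\theta,\tau)$, commutes
with conjugation and has open image in $\CX(\BC)$.

For $r\geq0$, let $E_r$ be the set of complex numbers at distance
$\leq r$ from $[0,3]$, and put $M_r=\sigma(Q\times E_r)$ when $r$ is
small. As $r$ decreases to $0$, the hulls of the sets $M_r$ are compact
subsets of $\CX(\BC)$ which decrease to the hull of $M_0$. The latter is
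$M_0$, since $M_0\subset\BR^m$. Hence we can fix $r>0$ such that
$Q\times E_{3r}\subset O$, the function $h\circ\sigma$ has no zero on
$Q\times[-3r,0]$, and the hull of $M_{2r}$ lies in $\sigma(O)$. The
polynomial map $(\theta,\tau)$ sends this hull into the convex set
$Q\times E_{2r}$. Therefore $M_{2r}$ is polynomially convex.
\smallskip

{\it Step 2: a new last coordinate.} The set
$\Sigma=D(\BC)\cap\theta^{-1}(Q)$ is compact and has finite fibres over
$Q$. Put $\Gamma=\Sigma\cup M_{2r}$. Let $\chi:\BC\ra[0,1]$ be
continuous, invariant under conjugation, equal to $0$ on $E_{2r}$ and
equal to $1$ outside the interior $E_{3r}^\circ$ of $E_{3r}$. Define
$\gf:\Gamma\ra\BC$ by
$$\gf=(1-\chi(\tau))\,\tau+3\chi(\tau)\ \mbox{ on }\Gamma\cap M_{3r},
\qquad \gf=3\ \mbox{ elsewhere.}$$
Since $\Gamma\cap\sigma(Q\times E_{3r}^\circ)$ is open in $\Gamma$, the
function $\gf$ is continuous. It commutes with conjugation and equals
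$\tau$ on $M_{2r}$.

Let $p$ be a point of the compact set
$\Sigma'=\Sigma\setminus\sigma(Q\times E_r^\circ)$. If $p\notin M_{3r}$,
then $\gf(p)=3$. If $p\in M_{3r}$, then $\tau(p)\notin[-3r,0]$, because
$h(p)=0$. So $\tau(p)$ is either nonreal or a real number $>3$, and
$\gf(p)$ lies on the segment from $\tau(p)$ to $3$. In all cases,
$\gf(p)\notin[1,2]$. Thus $\gf(\Sigma')$ is at a positive distance from
$[1,2]$.
\smallskip

{\it Step 3: approximation.} We show that $\gf$ is a uniform limit on
$\Gamma$ of elements of $A$. Let $\eps>0$ and $q\in Q$. Let
$p_1,\ldots,p_l$ be the points of $\Gamma\setminus M_{2r}$ over $q$. For
each $j$, there is a complex polynomial which is $1$ at $p_j$ and has
modulus $<1$ on $M_{2r}$. Multiplying a high power of it by a fixed
interpolating polynomial, we get $P_j$ which is $1$ at $p_j$, vanishes
at the other $p_i$ and is as small as we wish on $M_{2r}$. So we can
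arrange that $\tau+\sum_j(\gf(p_j)-\tau(p_j))P_j$ differs from $\gf$ by
less than $\eps$ on the fibre of $\Gamma$ over $q$. By compactness, the
same holds over a neighbourhood of $q$.

Combine finitely many such polynomials by a partition of unity on $Q$.
Then replace the members of the partition by close polynomials in
$\theta$, using the theorem of Weierstrass. We get a polynomial $P$ with
$|P-\gf|<2\eps$ on $\Gamma$. The polynomial
$\frac12(P(z)+\overline{P(\bar z)})$ has real coefficients and satisfies
the same inequality.
\smallskip

{\it Step 4: conclusion.} Let $\tau'\in A$ be close to $\gf$ on
$\Gamma$. Put $\pi=(\theta,\tau')$ and $\Omega=M_r\cap\pi^{-1}(\Pi)$.
Then (1) holds. If $\tau'$ is close enough to $\gf$, then
$\pi(C)\subset\Pi$ and $\tau'(\Sigma')$ does not meet $[1,2]$. This
gives (2) and (4). By Cauchy's estimate, we may also assume that, for
all $q\in Q$, the derivative of $z\mapsto\tau'(\sigma(q,z))$ is within
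$1/2$ of $1$ on the convex set $E_r$. Then $\pi$ is injective on $M_r$
and \'etale at its points, which gives (3). Finally, if $p\in\Omega$,
then $\bar p\in M_r$ and $\pi(\bar p)=\pi(p)$. So $p$ is real.
\end{proof}

\begin{proposition}\label{general}
Let $A$ be a smooth affine domain over $\BR$ and let $\CX=\Spec A$. Let
$C\subset\CX(\BR)$ be a nonempty compact set whose inclusion in
$\CX(\BR)$ is null-homotopic. If $F$ is admissible, then every
generically trivial $\ga\in F(A)$ is killed by an element of $A$ with no
zero on $C$.
\end{proposition}

\begin{proof}
We first reduce to the situation of (\ref{presentation}). Let
$\CX(\BR)\subset\BR^m$ with $m\geq2$. As $\CX(\BR)$ is a manifold, the
inclusion of some neighbourhood of $C$ is null-homotopic too. So $C$
lies in a compact submanifold with boundary $M\subset\CX(\BR)$ for which
there is a smooth homotopy $H_t:M\ra\CX(\BR)$ from the inclusion to a
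constant $x_0$. The maps $x\mapsto(x,tx)$, followed by the maps
$x\mapsto(H_t(x),x)$, form an isotopy of embeddings of $M$ in
$\CX(\BR)\times\BR^m$. By the isotopy extension theorem (\cite{H},
Chapter 8, \S1), a diffeomorphism of $\CX(\BR)\times\BR^m$ takes
$M\times\{0\}$ into $\{x_0\}\times\BR^m$. Hence $C\times\{0\}$ lies in
an open set diffeomorphic to a Euclidean space.

It suffices to prove the result for $A[T_1,\ldots,T_m]$ and
$C\times\{0\}$, since we can then put $T_i=0$. So we may assume that
(\ref{presentation}) applies to $A$, $C$ and an element $h$ which kills
$\ga$. Let $\pi,\Pi,\Omega$ be as given there.

Regard $A$ as an algebra over $A_0=\BR[X]$ by means of $\pi$. Let
$\Lambda=(A_0)_\Pi$ and $\Lambda'=A_\Omega$ be the localizations at the
elements without zeros on $\Pi$ and on $\Omega$. Their maximal ideals
correspond to the points of $\Pi$ and of $\Omega$, as one sees by taking
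the sum of the squares of the generators of an ideal. For the same
reason, $\Lambda'$ is a localization of an \'etale $\Lambda$-algebra.

The $\Lambda$-algebra $E=\Lambda\otimes_{A_0}A/hA$ is finite, by (1). By
(3) and (4), its fibre at each point of $\Pi$ is $0$ or $\BR$. So
$E=\Lambda/\fa$ for an ideal $\fa$, by Nakayama's lemma. The maximal
ideals of $E$ are points of $\Omega$, and therefore
$E=\Lambda'/h\Lambda'$.

The surjection $\Lambda'/\fa\Lambda'\ra\Lambda'/h\Lambda'=\Lambda/\fa$
is a retraction of a localization of an \'etale $\Lambda/\fa$-algebra.
So it identifies $\Spec\Lambda'/h\Lambda'$ with an open and closed
subscheme of $\Spec\Lambda'/\fa\Lambda'$. This subscheme contains all
the closed points, because $\pi$ is injective on $\Omega$. Hence
$\fa\Lambda'=h\Lambda'$. Every maximal ideal of $\Lambda$ containing
$\fa$ lies under a maximal ideal of $\Lambda'$, so $\fa$ is invertible
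by faithful flatness. As $\Lambda$ is factorial, $\fa=g\Lambda$ for some
nonzero $g\in A_0$.

Choose $s\in A$, without zeros on $\Omega$, such that $A_s$ is \'etale
over $A_0$ and $gA_s=hA_s$. The map $A_0/gA_0\ra A_s/gA_s$ of finitely
generated $A_0$-algebras becomes bijective over $\Lambda$. Hence it
becomes bijective after inverting one polynomial $f$ without zeros on
$\Pi$. Thus $(\BR[X]_f\ra A_{sf},g)$ is a patching datum, and $g$ kills
the image of $\ga$ in $F(A_{sf})$. By (A0), this image comes from a
generically trivial $\ga_0\in F(\BR[X]_f)$. A translate of $\Pi$ is
star-shaped about the origin. So, by (\ref{affine}), $\ga_0$ is killed
by a polynomial $u$ without zeros on $\Pi$. Then $sfu$ kills $\ga$ and
has no zero on $C$.
\end{proof}

We can now deduce the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $k,A,C$ be of type {\rm (I)} or {\rm (II)} and let $L$ be the
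quotient field of $A$.

{\rm (a)} For every linear algebraic group $G$ over $k$, a $G$-torsor
over $A_C$ which is trivial over $L$ is trivial.

{\rm (b)} For every $q\geq0$, the complex $\CG_q(A_C)$ is a resolution
of $K_q(A_C)$.
\end{theorem}

\begin{proof}
The ring $A_C$ is the direct limit of the rings $A_f$, where $f$ has no
zero on $C$. In type (II), the set $C$ is contractible, so it is
null-homotopic in the real locus of each $A_f$. Therefore, by
(\ref{affine}) and (\ref{general}), if $F$ is admissible, then every
generically trivial element of $F(A_f)$ becomes trivial in
$\varinjlim F(A_f)$.

(a) The given torsor comes from a generically trivial torsor over some
$A_f$. So the assertion follows from (\ref{torsors}).

(b) Fix $p\geq1$ and put $F(B)=H^p(\Spec B,\CK_q)=H^p(\CG_q(B))$ for
$B\in\CS_k$. Let $(B\ra B',g)$ be a patching datum. The kernels of the
surjections $\CG_q(B)\ra\CG_q(B_g)$ and $\CG_q(B')\ra\CG_q(B'_g)$ are
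identified by pull-back. The two long exact sequences now give (A0). By
(\ref{quillen}) and (\ref{invariant}), $F$ is admissible.

A cochain of degree $p\geq1$ is supported on a proper closed set, so
every element of $F(B)$ is generically trivial. Since
$\CG_q(A_C)=\varinjlim\CG_q(A_f)$, we get $H^p(\CG_q(A_C))=0$ for all
$p\geq1$ and all $q$. The spectral sequence of (\ref{quillen}) therefore
degenerates at $E_2$, and $K_q(A_C)=H^0(\CG_q(A_C))$.
\end{proof}

\begin{corollary}\label{forms}
Let $k,A,C,L$ be as in (\ref{main}).

$(1)$ Let $\gf_0$ be a quadratic space over $k$. A quadratic space over
$A_C$ which is isometric to $\gf_0$ over $L$ is isometric to $\gf_0$
over $A_C$. In particular, $W(A_C)\ra W(L)$ is injective.

$(2)$ Two quadratic spaces over $A_C$ which are positive definite at
every point of $C$ and isometric over $L$ are isometric.

$(3)$ A unit of $A_C$ which is a sum of $2^j$ squares in $L$ is a sum of
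$2^j$ squares in $A_C$.
\end{corollary}

\begin{proof}
(1) Apply (\ref{main}) to the orthogonal group of $\gf_0$. For the Witt
group, take $\gf_0$ hyperbolic.

(2) Let $(P,\gf)$ and $(P',\gf')$ be the two spaces. By (1),
$\gf\perp-\gf'$ is hyperbolic. Let $M\subset P\oplus P'$ be a
Lagrangian. At each point of $C$, the fibre of $M$ meets the fibres of
$P$ and of $P'$ trivially, because the forms are definite. Every maximal
ideal of $A_C$ is the kernel of evaluation at a point of $C$. So both
projections $M\ra P$ and $M\ra P'$ are isomorphisms, and $M$ is the
graph of an isometry.

(3) Let $u$ be the unit and let $\gf_0$ be the sum of $2^j$ squares. As
$\gf_0$ is a Pfister form, $u\gf_0\simeq\gf_0$ over $L$ (\cite{L},
Chapter X, \S1). By (1), the same holds over $A_C$. Hence $\gf_0$
represents $u$ over $A_C$.
\end{proof}

\begin{corollary}\label{cycles}
Let $\CX$ and $C$ be as in (\ref{general}). Every cycle of codimension
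$p\geq1$ on $\CX$ is rationally equivalent to a cycle whose support does
not meet $C$.
\end{corollary}

\begin{proof}
We have $CH^p(\CX)=H^p(\CG_p(A))$. By (\ref{general}) and the proof of
(\ref{main}), the class of the cycle vanishes on $\Spec A_f$ for some
$f$ without zeros on $C$. So it is represented by a cycle supported on
$f=0$.
\end{proof}

\remark\label{torus}
In type (I), part (a) of (\ref{main}) fails for tori which are not
defined over $k$. Let $A=\BR[x,y,v,w]$, $C=\BR^4$ and $r=1+v^2+w^2$. Put
$$B=A_C[z]/(z^2-1-r(x^2+y^2)),\qquad B'=B\otimes_\BR\BC .$$
Then $B'$ is finite \'etale of degree $4$ over $A_C$. Let $G$ be the
Weil restriction of $\mathbb G_m$ from $B'$ to $A_C$. We have
$H^1(L,G)=0$ and $H^1(A_C,G)=\Pic B'$. The ideal $\fb=(x+iy,z-1)$ is a
prime of height one in the regular ring $B'$, hence invertible. We show
that it is not principal.

Suppose that $\fb=(b_1+ib_2)$ with $b_1,b_2\in B$. Adding the conjugate
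ideal, we get $(b_1,b_2)=(x,y,z-1)$ in $B'$, hence in $B$. Let
$E=\BR(v,w)$, let $S$ be the affine quadric $z^2-r(x^2+y^2)=1$ over $E$
and let $\overline S$ be its projective closure. The discriminant of
$\overline S$ is $-1$, which is not a square in $E$. So
$\Pic\overline S$ is generated by the hyperplane class, and $E[S]$ is
factorial.

After clearing denominators, we have $b_1,b_2\in E[S]$, and there is
$f\in A$ without real zeros such that $b_1,b_2$ generate the ideal of
the point $p=(0,0,1)$ in $E[S]_f$. Their greatest common divisor is a
unit of $E[S]_f$, so we may take them to be coprime in $E[S]$. The
closures of their divisors in $\overline S$ then have no common
component. Their intersection number is even, since the square of the
hyperplane class is $2$.

The point $p$ contributes $1$ to this number. Any other point of
intersection lies on $f=0$ or on the conic $z^2=r(x^2+y^2)$ at infinity.
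In the first case, its residue field is not formally real, by the
Artin--Lang theorem, so its degree over $E$ is even. In the second case,
the degree is even by Springer's theorem: the conic has no $E$-point,
because $r$ is not a sum of two squares in $E$ (\cite{L}, Chapter IX,
\S2). So the intersection number is odd, a contradiction.

\remark
The above arguments do not decide whether part (a) of (\ref{main}) holds
for nonconstant reductive group schemes in type (II). Nor do they decide
whether part (3) of (\ref{forms}) holds when the number of squares is
not a power of $2$.

\end{document}
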